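\documentclass[12pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\normalfont\filcenter}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\normalfont\bfseries\filright}{\thesubsection.}{.5em}{}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\norm}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}
\title{Maximal Diversity, One Transfer at a Time}
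\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why do diversity indices that rank groups differently agree on which groups are
best? Echenique, Mekonnen, and Yenmez prove that the maximally diverse selections
from a population are exactly the common maximizers of all target-adjusted
Schur-concave indices. This note gives a proof whose core is one chain of three
inequalities. The chain shows that every one-agent replacement that brings a group
closer to a maximally diverse group is a Robin Hood transfer. No optimality
criterion for concave functions and no characterization of majorization is needed.
The equality case of the same chain delivers the reserves and quotas that implement
the most diverse selections.
\end{abstract}

\section{Introduction}\label{sec:introduction}
An institution has a fixed number of positions to fill and a target composition in
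mind. It may have to miss the target, because people are indivisible and some types
are scarce. There are many ways to score the miss. Does the best selection depend on
which score is used?

\citet{emy2026}, henceforth EMY, show that it does not. They call one group more
diverse than another if it can be reached from the other by Robin Hood transfers,
which shift representation from a type that stands higher relative to its target to
a type that stands lower. The selections that cannot be strictly improved in this
order form the \emph{diversity frontier}. EMY's main theorem is their Proposition~2,
together with its extension to non-separable indices. It says that frontier
selections maximize every Schur-concave index, and that they are the only maximizers
of a strictly Schur-concave one.

This note proves the theorem by exhibiting the transfers. Let $y$ be on the frontier,
let $z$ be any other selection, and write $d_k$ for the number of type-$k$ agents in
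excess of the target. Take any type $i$ of which $z$ has more agents than $y$, and
any type $j$ of which it has fewer. Then
\[
d_i(z)\;\geq\; d_i(y)+1\;\geq\; d_j(y)\;\geq\; d_j(z)+1 .
\]
The outer inequalities hold because head counts are integers. The middle one holds
because otherwise $y$ could be improved by replacing a type-$j$ agent with a type-$i$
agent. The two ends of the chain say that, in $z$, replacing a type-$i$ agent with a
type-$j$ agent is a Robin Hood transfer. This replacement brings $z$ closer to $y$,
and repeating it turns $z$ into $y$. So any index that respects transfers is at least
as high at $y$ as at $z$.

EMY's other results about selection follow quickly. If $z$ is also on the frontier,
the chain closes into a cycle and every inequality is tight. This identifies the
frontier with the selections in a box of unit width, whose corners are the reserves
and quotas. A counting argument then gives the optimality of the reserve-and-quota
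policy. These conclusions are all due to EMY; the contribution here is the proof,
which is self-contained and makes no additional assumptions.

\subsection{Related Literature}
The closest arguments start from the indices and work back to the order. EMY fix a
separable concave index, expand the difference between its values at two selections
as a double sum of marginal increments, and bound that sum using an extremal pair of
types. They reach non-separable indices through the convex-function characterization
of majorization. They reach the diversity order through the theorem of \citet{hlp}
that majorization can be decomposed into transfers.

A second route comes from discrete optimization, where least majorized elements have
a long history \citep{tamir,schoot}. \citet[Section~2.3]{fm2018} record a short
derivation for integer points of base polyhedra, which they describe as known to
experts before 1995. It combines the convex-function characterization with the theorem
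of \citet{groenevelt} that local optima of separable convex objectives are global.
That theorem allows a different function in each coordinate, so the derivation adapts
to non-integer targets. Its brevity, however, rests on the two theorems it quotes. A
third route builds a common optimizer of the separable objectives by greedy marginal
allocation \citep{fox,fg}; \citet{vuong} is a recent use of the greedy method to find
least majorized allocations. Passing from separable objectives to the rest again
calls for the convex-function characterization. The proof below omits both the
separable optimization step and the passage back to the order. All it needs to know
about an index is how the index responds to a single transfer.

Several ingredients are borrowed. The balance condition in Definition~\ref{def:balanced}
is the quadratic case of the classical exchange condition of \citet{gross}. It
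corresponds to the absence of a ``1-tightening step'' in \citet{fm2022}, and it
appears in EMY's proofs. Moving one vector toward another by transfers goes back to
\citet{muirhead} and \citet{hlp}. There, majorization is the hypothesis and the pair
of coordinates must be chosen with care; here, majorization is a conclusion and any
pair works. Induction on the distance between two points is also standard in discrete
convex analysis \citep{murota}.

The results on reserves and quotas have antecedents as well. For integer vectors
without a target, \citet[Theorem~5.7]{fm2022} show that the optimal points form a
translate of the bases of a matroid. The priority comparison is an instance of the
optimality of greedy bases \citep{gale}, and matroids underlie the treatment in
\citet{emy2024}. None of these results is invoked below.

\section{Model}\label{sec:model}

\subsection{Preliminaries}
For $v\in\mathbb{R}^n$, write $\norm{v}$ for the sum of its coordinates, and let
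$\chi_i$ be the $i$-th unit vector. Say that $v$ \emph{majorizes} $w$, written
$v\succ w$, if $\norm{v}=\norm{w}$ and, for each $k$, the $k$ largest coordinates of
$v$ sum to at least as much as the $k$ largest coordinates of $w$. Two vectors majorize
each other exactly when they are permutations of one another. Write $v\succ_s w$ if
$v\succ w$ and $w$ is not a permutation of $v$. A function
$\Psi:\mathbb{R}^n\to\mathbb{R}$ is \emph{Schur-concave} if $v\succ w$ implies
$\Psi(w)\geq\Psi(v)$. It is \emph{strictly} Schur-concave if, in addition,
$v\succ_s w$ implies $\Psi(w)>\Psi(v)$.

\subsection{Setup}
The model is that of EMY. A population contains $x_i\in\mathbb{Z}_+$ agents of type
$i\in\{1,\ldots,n\}$, and an integer number $q$ of agents must be chosen, where
$1\leq q\leq\norm{x}$. The attainable type distributions form the finite, nonempty
\emph{budget set}
\[
\B\coloneqq\{y\in\mathbb{Z}^n: 0\leq y\leq x,\ \norm{y}=q\}.
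\]
The target is an arbitrary probability vector $r$. The data $x$, $q$, and $r$ stay
fixed throughout and are mostly dropped from the notation. A \emph{distribution} is
any $y\in\mathbb{R}^n$ with $\norm{y}=q$. Its deviations from the target and its
transformed coordinates are
\[
d_i(y)\coloneqq y_i-qr_i
\qquad\text{and}\qquad
T_i(y)\coloneqq d_i(y)+q/n .
\]
Thus $T$ is EMY's map $T^r$, restricted to groups of size $q$.

\section{Diversity and Transfers}\label{sec:transfers}

\begin{definition}\label{def:transfer}
A \emph{transfer} from type $i$ to type $j$ changes a distribution $z$ into
$z-\delta\chi_i+\delta\chi_j$, where
\[
0\leq\delta\leq d_i(z)-d_j(z).
\]
It is \emph{proper} if both inequalities are strict, and it is a \emph{unit} transfer
if $\delta=1$. Write $y\unrhd_r z$ if finitely many transfers lead from $z$ to $y$,
and $y\rhd_r z$ if $y\unrhd_r z$ holds but $z\unrhd_r y$ does not.
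\end{definition}

These transfers are EMY's $r$-targeting Robin Hood transfers, and $\unrhd_r$ is their
diversity preorder. The diversity indices are the functions $\Psi\circ T$ with $\Psi$
Schur-concave, and in particular the separable ones,
\[
\Phi_g(y)\coloneqq\sum_{i=1}^n g\big(T_i(y)\big),
\qquad g:\mathbb{R}\to\mathbb{R}\text{ concave}.
\]
The only property of these indices that matters is the following familiar one, which
holds because a transfer averages two coordinates.

\begin{lemma}\label{lem:one-transfer}
Suppose one transfer changes $z$ into $z'$. Then $T(z)\succ T(z')$, and
$\Phi_g(z')\geq\Phi_g(z)$ for every concave $g$. If the transfer is proper, then
$T(z)\succ_s T(z')$, $\Phi_g(z')>\Phi_g(z)$ for every strictly concave $g$, and
$z'\rhd_r z$.
\end{lemma}

\section{The Most Diverse Selections}\label{sec:maximal}
The \emph{frontier} is the set of undominated points of the budget set,
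\[
\F\coloneqq\{y\in\B:\text{ no }z\in\B\text{ satisfies }z\rhd_r y\}.
\]
Membership in $\F$ can be tested by comparing types two at a time.

\begin{definition}\label{def:balanced}
A distribution $y\in\B$ is \emph{balanced} if
\[
d_i(y)+1\geq d_j(y)\qquad\text{whenever } y_i<x_i \text{ and } y_j>0 .
\]
Equivalently, no proper unit transfer leads from $y$ to a point of $\B$.
\end{definition}

\begin{proposition}\label{prop:path}
For $y\in\B$, the following are equivalent.
\begin{enumerate}[label={$(\roman*)$},nosep]
\item $y\in\F$.
\item $y$ is balanced.
\item Every $z\in\B$ can be changed into $y$ by unit transfers that stay in $\B$.
\end{enumerate}
\end{proposition}

An index that transfers never lower is maximized on the frontier, by $(iii)$. An
index that proper transfers always raise is maximized nowhere else, by $(ii)$. This
is EMY's main theorem.

\begin{proposition}[EMY, Proposition 2 and its extension]\label{prop:main}
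The frontier satisfies
\[
\F=\bigcap_{g\text{ concave}}\ \argmax_{y\in\B}\Phi_g(y).
\]
Furthermore, $\F\subseteq\argmax_{y\in\B}\Psi(T(y))$ for every Schur-concave $\Psi$,
and the two sets coincide when $\Psi$ is strictly Schur-concave.
\end{proposition}

Proposition~\ref{prop:path} also settles how the frontier compares with the rest of
the budget set.

\begin{proposition}[EMY, Propositions 3$(ii)$ and 4]\label{prop:ranking}
Let $y\in\F$ and $z\in\B$. Then $y\unrhd_r z$, so all frontier distributions are
equally diverse. If $z\notin\F$, then $y\rhd_r z$, and replacing a single agent
changes $z$ into some $z'\in\B$ with $z'\rhd_r z$.
\end{proposition}

\begin{example}\label{ex:path}
Let $x=(6,5,4,2)$, $q=10$, and $qr=(3.3,\,2.3,\,1.4,\,3)$. The distribution
$y=(3,3,2,2)$ has deviations $(-0.3,\,0.7,\,0.6,\,-1)$. It is balanced, since the
first three deviations lie within one of each other and type $4$ is exhausted. One
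path from $z=(5,1,3,1)$ to $y$ is
\[
(5,1,3,1)\to(5,1,2,2)\to(4,2,2,2)\to(3,3,2,2).
\]
The gaps in deviation between the giving and the receiving type are $3.6$, $3$, and
$1$. The first two transfers are proper. The last one interchanges two deviations and
connects two points of the frontier.
\end{example}

\begin{remark}\label{rem:mconvex}
The proof of Proposition~\ref{prop:path} uses one feature of the budget set: for
distinct $y,z\in\B$, there are types with $z_i>y_i$ and $z_j<y_j$ such that
$z-\chi_i+\chi_j$ and $y+\chi_i-\chi_j$ both lie in $\B$. Every $M$-convex set has
this feature by definition \citep{murota}. Propositions~\ref{prop:path}--\ref{prop:ranking}
therefore hold by the same argument for any finite $M$-convex set of selections, with
balance understood as in the last sentence of Definition~\ref{def:balanced}.
\end{remark}

\section{Reserves and Quotas}\label{sec:reserves}
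The frontier is nonempty, since it contains any maximizer over $\B$ of a strictly
Schur-concave index. Define the \emph{reserve} and the \emph{quota} of type $i$ by
\[
L_i\coloneqq\min_{y\in\F}y_i\qquad\text{and}\qquad U_i\coloneqq\max_{y\in\F}y_i .
\]

\begin{lemma}\label{lem:box}
There is a number $t$ such that every type $k$ with $L_k<U_k$ satisfies
$U_k=L_k+1$ and $U_k-qr_k=t$. Moreover, $\F=\{y\in\B:L\leq y\leq U\}$.
\end{lemma}

In Example~\ref{ex:path}, $L=(3,2,2,2)$, $U=(4,3,2,2)$, and $t=0.7$. The second claim
of the lemma is EMY's Lemma~1. Their Proposition~3$(i)$ can be read off as well. If
$y\in\F$ has $y_i>L_i$ and $y_j<U_j$, then $y_i=L_i+1$, $y_j=U_j-1$, and
$T_i(y)-T_j(y)=t-(t-1)=1$. The distribution $y-\chi_i+\chi_j$ lies between $L$ and
$U$, and so belongs to $\F$.

Now let the agents be strictly ranked by priority, and let $\xi(A)$ be the type
distribution of a set $A$ of agents. EMY's \emph{reserve-and-quota policy} has two
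stages. First, it admits the $L_i$ best agents of each type $i$. Second, it goes
through the other agents from best to worst, admitting each one whose type is still
below its quota, until the $q-\norm{L}$ open slots are gone. Call the resulting set
$A^{RQ}$. One set of $q$ agents \emph{priority dominates} another if, for every $k$,
its $k$-th best member ranks at least as high as the $k$-th best member of the other.

\begin{proposition}[EMY, Proposition 5]\label{prop:policy}
The policy satisfies $\xi(A^{RQ})\in\F$. For every set $A$ of $q$ agents,
$\xi(A^{RQ})\rhd_r\xi(A)$ or $A^{RQ}$ priority dominates $A$.
\end{proposition}

\appendix
\section{Appendix}
The first three proofs establish the main theorem.

\begin{proof}[Proof of Lemma~\ref{lem:one-transfer}]
Let $v=T(z)$, and let $\bar v$ be $v$ with coordinates $i$ and $j$ interchanged. Since
$0\leq\delta\leq v_i-v_j$, we can write $\delta=\lambda(v_i-v_j)$ with
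$\lambda\in[0,1]$. Then
\[
T(z')=(1-\lambda)v+\lambda\bar v .
\]
Any sum of $k$ coordinates of $T(z')$ is thus a weighted average of two sums of $k$
coordinates of $v$, so $v\succ T(z')$. Applying the concavity of $g$ in each
coordinate and adding gives $\Phi_g(z')\geq\Phi_g(z)$.

If the transfer is proper, then $0<\lambda<1$ and $v_i\neq v_j$, so
$\Phi_g(z')>\Phi_g(z)$ for strictly concave $g$, such as $g(s)=-s^2$. Hence $T(z')$ is
not a permutation of $v$. Also, because no transfer lowers $\Phi_g$, no sequence of
transfers leads from $z'$ back to $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
$(i)\Rightarrow(ii)$. If $y$ is not balanced, a proper unit transfer changes it into
some $y'\in\B$. By Lemma~\ref{lem:one-transfer}, $y'\rhd_r y$, so $y\notin\F$.

$(ii)\Rightarrow(iii)$. Let $z\in\B$ differ from $y$. As $\norm{z}=\norm{y}$, there are
types with $z_i>y_i$ and $z_j<y_j$. Then $y_i<x_i$ and $y_j>0$, so
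\begin{equation}\label{eq:chain}
d_i(z)\;\geq\; d_i(y)+1\;\geq\; d_j(y)\;\geq\; d_j(z)+1,
\end{equation}
where the middle inequality is balance and the outer two follow from integrality. Hence
$z'=z-\chi_i+\chi_j$ is obtained from $z$ by a unit transfer. Each coordinate of $z'$
lies between those of $z$ and $y$, so $z'\in\B$. The step lowers
$\sum_k\abs{z_k-y_k}$ by two, so finitely many such steps reach $y$.

$(iii)\Rightarrow(i)$. Every $z\in\B$ satisfies $y\unrhd_r z$, which rules out
$z\rhd_r y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $V$ be $\Phi_g$ with $g$ concave, or $\Psi\circ T$ with $\Psi$ Schur-concave. By
Lemma~\ref{lem:one-transfer}, no transfer lowers $V$. By
Proposition~\ref{prop:path}$(iii)$, every $y\in\F$ therefore maximizes $V$ over $\B$.

If $y\in\B\setminus\F$, then $y$ is not balanced, so a proper transfer leads from $y$
to another point of $\B$. By Lemma~\ref{lem:one-transfer}, this transfer raises $V$
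when $g$ is strictly concave or $\Psi$ is strictly Schur-concave. The set of maximizers
of any such $V$ is therefore exactly $\F$. Taking $g(s)=-s^2$ shows that the
intersection in the statement equals $\F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ranking}]
Proposition~\ref{prop:path}$(iii)$ gives $y\unrhd_r z$. If $z\notin\F$, then $z$ is not
balanced, so a proper unit transfer changes it into some $z'\in\B$. Then
$y\unrhd_r z'\rhd_r z$, and transitivity gives $y\rhd_r z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Fix $y\in\F$ and let $t\coloneqq\max\{d_k(y):y_k>0\}$. Take any $z\in\F$ and any types
with $z_i>y_i$ and $z_j<y_j$. Since $y$ is balanced, $t$ can be inserted in the middle
of \eqref{eq:chain}. Since $z$ is balanced, with $z_j<x_j$ and $z_i>0$, the chain
closes:
\[
d_i(z)\geq d_i(y)+1\geq t\geq d_j(y)\geq d_j(z)+1\geq d_i(z).
\]
All of these terms therefore equal $t$. Every type at which $y$ and $z$ differ belongs
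to some such pair $i,j$, so $\{d_k(y),d_k(z)\}=\{t-1,t\}$ whenever $z\in\F$ and
$z_k\neq y_k$. Consequently, for each $k$ in $I\coloneqq\{k:L_k<U_k\}$, the values of
$d_k$ on $\F$ are exactly $t-1$ and $t$. This is the first claim.

Now let $w\in\B$ satisfy $L\leq w\leq U$. Outside $I$, it agrees with $y$. Inside $I$,
exactly $q-\norm{L}$ of its deviations equal $t$ and the others equal $t-1$, and the
same is true of $y$. Thus $T(w)$ is a permutation of $T(y)$, so
$\Phi_g(w)=\Phi_g(y)$ for every $g$. By Proposition~\ref{prop:main}, $w\in\F$. The
opposite inclusion holds by the definition of $L$ and $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:policy}]
Since $L\leq U\leq x$ and $\norm{L}\leq q\leq\norm{U}$, the policy fills all $q$ slots
and $L\leq\xi(A^{RQ})\leq U$. Lemma~\ref{lem:box} gives $\xi(A^{RQ})\in\F$. If
$\xi(A)\notin\F$, Proposition~\ref{prop:ranking} gives $\xi(A^{RQ})\rhd_r\xi(A)$.

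Suppose instead that $\xi(A)\in\F$, so that $L\leq\xi(A)\leq U$. Fix $k\leq q$. Let $H$
consist of all agents ranked at least as high as the $k$-th best member of $A$, and let
$h=\xi(H)$. It suffices to show that the policy admits at least $k$ members of $H$.
From $k=\abs{A\cap H}\leq\sum_i\min\{h_i,\xi_i(A)\}$ we obtain
\begin{equation}\label{eq:bounds}
k\leq\sum_i\min\{h_i,L_i\}+q-\norm{L}
\qquad\text{and}\qquad
k\leq\sum_i\min\{h_i,U_i\}.
\end{equation}
The first stage admits $\sum_i\min\{h_i,L_i\}$ members of $H$. If every open slot also
goes to a member of $H$, the first bound in \eqref{eq:bounds} finishes the proof.
Otherwise, the second stage passes through all of $H$ with a slot to spare, so it
rejects a member of $H$ only when her type has reached its quota. Within each type,
agents are admitted in priority order. The policy therefore admits $\min\{h_i,U_i\}$
type-$i$ members of $H$ for every $i$, and the second bound finishes the proof.
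\end{proof}

\end{document}
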